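\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Stochastic stability of non-uniformly expanding maps:\\ an exact criterion and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the stochastically stable non-uniformly expanding maps, and show that weak$^*$ stability already implies $L^1$ convergence of the stationary densities. For topologically exact local diffeomorphisms, the uniform tail condition of Alves and Ara\'ujo turns out to be necessary, in its asymptotic form, as well as sufficient.

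We also construct a smooth non-uniformly expanding local diffeomorphism with exponential tails which is unstable under uniform additive noise. We deduce that non-uniform expansion for random orbits does not imply stochastic stability.
\end{abstract}

\section{Introduction}

A chaotic system is best described by the statistics of its typical orbits. The description is useful only if it survives the small errors that enter at every iterate, and stochastic stability is the assertion that it does. This is known for uniformly hyperbolic systems \cite{Ki,Yo}, for large classes of interval maps \cite{BaV,Sh} and for H\'enon-like attractors \cite{BeV}.

For the non-uniformly expanding maps of \cite{ABV}, the basic result is due to Alves and Ara\'ujo \cite{AA}. They proved that a stable local diffeomorphism is non-uniformly expanding for random orbits. Conversely, they proved that this property gives stability if the first hyperbolic times have a uniform $L^1$-tail, also in the presence of a critical set. Alves and Vilarinho \cite{AV} obtained $L^1$ convergence of the densities for transitive maps, under a polynomial tail bound for almost every realization of the noise; they also allow singularities and degenerate noise. Perturbations designed to satisfy the tail condition are built in \cite{APP}. Theorem~7 of \cite{Ar} (arXiv numbering) states that for local diffeomorphisms the tail condition can be dropped altogether.

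Here we close the gap between the two conditions of \cite{AA}. We find necessary and sufficient conditions for stability and show that weak and strong stability are the same. We then show that neither deterministic exponential tails nor non-uniform expansion for random orbits is enough. In particular, the ``if'' part of the statement quoted from \cite{Ar} is false.

\subsection{Statement of results}

Let $f$ be a $C^2$ map of a closed connected Riemannian manifold $M$ with normalized volume $m$. Write
\[
\phi=\log\|Df^{-1}\|\in(-\infty,+\infty],\quad
S_n\phi=\sum_{j<n}\phi\circ f^j,\quad
\Gamma_n(c)=\{S_n\phi\ge-cn\}.
\]
The map is \emph{non-uniformly expanding} if, for some $c_0>0$, we have $\limsup S_n\phi/n\le-c_0$ at $m$-almost every point. For local diffeomorphisms this implies \cite{ABV}:
\begin{itemize}
\item[(P)] The set $\cA$ of absolutely continuous invariant probabilities is the convex hull of finitely many ergodic ones, the \emph{SRB measures}, whose basins cover almost all of $M$.
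\end{itemize}
An invariant probability $\mu$ is \emph{expanding} if $\phi\in L^1(\mu)$ and all Lyapunov exponents are positive, that is, $\lim\frac1n\log\|(Df^n)^{-1}\|<0$, $\mu$-almost everywhere. We call $f$ \emph{exact} if each nonempty open set has an iterate equal to $M$.

A \emph{random perturbation} is a continuous family $t\mapsto f_t\in C^2(M,M)$ with $f_{t^*}=f$, together with probabilities $\theta_\ep$ whose compact supports shrink to $\{t^*\}$ as $\ep\to0$. For independent $t_1,t_2,\dots$ with law $\theta_\ep$ we put
\[
x_{j+1}=f_{t_{j+1}}(x_j),\qquad a_j=\log\|Df_{t_{j+1}}(x_j)^{-1}\|,
\]
and $\PP_\ep=\theta_\ep^\NN\times m$ is the law obtained when $x_0$ has law $m$. Let $\cS_\ep$ be the set of \emph{stationary} probabilities, those with $\mu=\int(f_t)_*\mu\,d\theta_\ep(t)$. We assume throughout that they are absolutely continuous. This follows from the nondegeneracy conditions of \cite[Section 3]{AA}, under which $\cS_\ep$ is the convex hull of the physical measures.

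A \emph{zero-noise limit} is a weak$^*$ limit of measures $\mu_k\in\cS_{\ep_k}$ with $\ep_k\to0$; it is $f$-invariant. The map is \emph{stochastically stable} if all zero-noise limits lie in $\cA$. It is \emph{strongly stochastically stable} if
\[
\lim_{\ep\to0}\ \sup_{\mu\in\cS_\ep}\ \inf_{\nu\in\cA}\Big\|\frac{d\mu}{dm}-\frac{d\nu}{dm}\Big\|_1=0 .
\]

\subsubsection{Local diffeomorphisms}

Given $0<\alpha<1$, an integer $n\ge1$ is an \emph{$\alpha$-hyperbolic time} if $\sum_{j=n-k}^{n-1}a_j\le k\log\alpha$ for $1\le k\le n$. Let $h_\ep\le\infty$ be the first one.

\begin{maintheorem}\label{A}
For a random perturbation of a non-uniformly expanding $C^2$ local diffeomorphism $f$, the following are equivalent:
\begin{enumerate}
\item $f$ is stochastically stable;
\item $f$ is strongly stochastically stable;
\item every zero-noise limit is expanding;
\item there is $c>0$ such that for each $\eta>0$ there is $N\ge1$ for which, for all small $\ep$,
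\[
\limsup_{n\to\infty}\tfrac1n\#\{j<n: x_j\in\Gamma_N(c)\}\le\eta\qquad\PP_\ep\text{-almost surely}.
\]
\end{enumerate}
These conditions are implied by the next one, and are equivalent to it if $f$ is exact:
\begin{enumerate}
\item[5.] for some $\alpha<1$, \ $\displaystyle\lim_{k\to\infty}\limsup_{\ep\to0}\int_{\{h_\ep>k\}}h_\ep\,d\PP_\ep=0$.
\end{enumerate}
\end{maintheorem}

Condition 5 is the asymptotic form of the uniform $L^1$-tail of \cite{AA}. Condition~4 asks for expansion on most time windows of a length independent of $\ep$. By contrast, $f$ is \emph{non-uniformly expanding for random orbits} if there is $c>0$ such that $\limsup\frac1n\sum_{j<n}\phi(x_j)\le-c$, $\PP_\ep$-almost surely, for all small $\ep$. This controls only the overall average.

On the torus $\TT^d$ we consider additive noise, $f_t=f+t$. Let $\mathrm U_\ep$ be the uniform distribution on the ball of radius $\ep$ about $0\in\RR^d$.

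\begin{maintheorem}\label{B}
For every $d\ge4$ there are an exact $C^\infty$ local diffeomorphism $f$ of $\TT^d$ and constants $c,C>0$ such that:
\begin{enumerate}
\item $m(\Gamma_n(c))\le Ce^{-cn}$ for all $n$, so that $f$ is non-uniformly expanding;
\item for additive noise with $\theta_\ep=\mathrm U_\ep$, every zero-noise limit is supported on a compact set of zero Lebesgue measure.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{C}
For the same map there are $s(\ep)\in(0,1]$ and $\ep'(\ep)\in(0,\ep]$ such that, for additive noise with $\theta_\ep=s\,\mathrm U_\ep+(1-s)\mathrm U_{\ep'}$, the map $f$ is non-uniformly expanding for random orbits and is not stochastically stable.
\end{maintheorem}

Both perturbations satisfy the nondegeneracy conditions of \cite{AA} and \cite{Ar}. An earlier example of instability, for an intermittent circle map, is in \cite{AT}; there the perturbed maps are chosen to have an attracting region. Our noise is isotropic, and the trap is created by the randomness itself. We do not know whether Theorem~\ref{B} holds for $d=2,3$, nor whether one can take $s=1$ in Theorem~\ref{C}.

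\subsubsection{Maps with critical sets}

Suppose now that $f$ may have critical points. We say that \emph{random orbits have slow approximation} to them if for every $\gamma>0$ there is $R$ such that, for all small $\ep$,
\begin{equation}\label{SA}
\limsup_{n\to\infty}\frac1n\sum_{j<n}(a_j-R)^+\le\gamma\qquad\PP_\ep\text{-almost surely}.
\end{equation}

\begin{maintheorem}\label{D}
Let $f$ be a non-uniformly expanding $C^2$ map with property {\rm(P)}, and suppose that \eqref{SA} holds. Then conditions 1--4 of Theorem~\ref{A} are equivalent.
\end{maintheorem}

We do not require $Df_t=Df$, as \cite{AA,AV} do, so the critical set may move with $t$. The hypotheses of \cite[Theorem D]{AA} give (P), by \cite{ABV}. They also give \eqref{SA}, because there $\|Df_t^{-1}\|$ is bounded by a negative power of the distance to the critical set. Hence the conclusion of that theorem improves to strong stability at no cost.

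\section{Distortion bounds}

We begin with the classical maximal inequality, which takes the place of Pliss' lemma.

\begin{lemma}\label{max}
Let $b_0,\dots,b_{n-1}\ge0$ and $s>0$. Call $i\in\{1,\dots,n\}$ \emph{heavy} if $b_{i-k}+\dots+b_{i-1}>sk$ for some $1\le k\le i$. There are at most $s^{-1}\sum b_j$ heavy indices. If $(b_j)_{j\ge0}$ is a stationary random sequence, each $i$ is heavy with probability at most $\EE b_0/s$.
\end{lemma}

\begin{proof}
Take the largest heavy $i$ and a corresponding $k$, discard the indices in $(i-k,i]$, and repeat. The blocks $[i-k,i)$ obtained are disjoint, which gives the first claim. In the stationary case the probability that $i$ is heavy is nondecreasing in $i$, and its averages are at most $\EE b_0/s$.
\end{proof}

Fix $\lambda>0$, $L\ge0$ and a bounded set $\cG\subset C^2(M,M)$. The constants in this section depend only on these data. Given $g_j\in\cG$ and $x_{j+1}=g_j(x_j)$, write $g^n=g_{n-1}\circ\dots\circ g_0$ and $a_j=\log\|Dg_j(x_j)^{-1}\|$. Call $n$ \emph{good} if
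\[
\sum_{j=n-k}^{n-1}a_j\le-4\lambda k\quad\text{and}\quad a_{n-k}\le\lambda k+L\qquad(1\le k\le n),
\]
and \emph{weakly good} if these sums are at most $-3\lambda k$. The next lemma is the usual distortion estimate at hyperbolic times; compare \cite{ABV,AA}.

\begin{lemma}\label{branch}
There are $\delta,C>0$ such that, if $n$ is good for $x_0$, then $g^n$ has a continuous inverse branch $y\mapsto y_0$ on $B(x_n,\delta)$ through $x_0$. The time $n$ is weakly good for $y_0$, and
\[
d(y_0,x_0)\le e^{-3\lambda n}\delta,\qquad
\Big|\log\frac{|\det Dg^n(y_0)|}{|\det Dg^n(x_0)|}\Big|\le C\,d(y,x_n).
\]
\end{lemma}

\begin{proof}
The $C^2$ bound gives $\delta_0,C_0>0$ with the following property. If $g\in\cG$, $\|Dg(x)^{-1}\|=e^a$ and $d(x,x')\le\delta_0e^{-a}$, then
\[
\|Dg(x')^{-1}\|\le e^{a+\lambda},\qquad
\Big|\log\frac{|\det Dg(x')|}{|\det Dg(x)|}\Big|\le C_0e^ad(x,x').
\]
Moreover, $g$ has an inverse branch through $x$ on $B(g(x),\delta_0e^{-2a-\lambda})$ which multiplies distances to the centre by at most $e^{a+\lambda}$.

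Take $\delta=\delta_0e^{-L}$. Since
\[
\delta\prod_{j=n-k}^{n-1}e^{a_j+\lambda}\le\delta e^{-3\lambda k}\le\delta_0e^{-a_{n-k}},
\]
these branches can be composed for $k=1,\dots,n$. They give points $y_{n-k}$ with $d(y_{n-k},x_{n-k})\le e^{-3\lambda k}d(y,x_n)$. Each $a_j$ increases by at most $\lambda$, and the logarithm of the Jacobian changes by at most $\sum_kC_0e^{L-2\lambda k}d(y,x_n)$.
\end{proof}

Now let the $g_j$ be random, and let $x_0$ be independent of them, with a continuous positive density $\rho_0$. The law of $x_n$, restricted to the event that $n$ is good, has density
\[
\rho_n(y)=\EE\sum\frac{\rho_0(x_0)}{|\det Dg^n(x_0)|},
\]
where the sum runs over the preimages $x_0$ of $y$ for which $n$ is good. Define $\rho_n'$ in the same way with weakly good times.

\begin{proposition}\label{dens}
There are $C_1,C_2$ with the following property. Given $\rho_0$ and $0<\eta\le1/2$, for all large $n$ and all $y,y'\in M$,
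\[
\rho_n(y)\le C_2,\qquad \rho_n'(y')\ge(1-\eta)\big(1-C_1d(y,y')\big)\rho_n(y).
\]
\end{proposition}

\begin{proof}
Take $C_1=\max\{C,1/\delta\}$; we may assume $d(y,y')<\delta$. By Lemma~\ref{branch}, each good preimage of $y$ continues to a weakly good preimage of $y'$. Distinct preimages have distinct continuations, because $g^n$ is a local diffeomorphism along the branches and balls are connected. For large $n$, the value of $\rho_0$ at the continuation is at least $1-\eta$ times its original value. This gives the second inequality. Integrating it over $y'\in B(y,1/(2C_1))$ gives the first.
\end{proof}

\section{Stationary measures}

We shall use two standard facts. Every accumulation point of the Ces\`aro averages of the laws of $x_n$ is stationary. By the strong law for bounded martingale differences, the same holds almost surely for the empirical measures $\frac1n\sum_{j<n}\delta_{x_j}$.

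\begin{lemma}\label{exact}
Let $f$ be an exact non-uniformly expanding $C^2$ local diffeomorphism.
\begin{enumerate}
\item Every forward invariant set of positive volume has full volume. Hence there is a single SRB measure $\mu_f$, and it has full support.
\item If $M=\TT^d$, additive noise with a density that is bounded below near $0$ has a unique stationary measure.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 5.6]{ABV}, a forward invariant set of positive volume contains almost all of some ball. Exactness gives item 1. In item 2, the support of a stationary measure is forward invariant and has interior points, so it is $M$. By stationarity, the density is then positive almost everywhere. Since distinct ergodic stationary measures are mutually singular, there is only one.
\end{proof}

The next result is the core of Theorems~\ref{A} and~\ref{D}. It holds for any $C^2$ map $f$. The idea of passing to an iterate, to make hyperbolic times have frequency close to one, is used for partially hyperbolic diffeomorphisms by Andersson and V\'asquez \cite{AnV} and by Mi \cite{Mi}.

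\begin{proposition}\label{compact}
Let $\ep_k\to0$, and let $\mu_k$ be absolutely continuous stationary measures for $\theta_{\ep_k}$ which converge weakly$^*$ to an expanding measure $\mu$. Write $\EE_k$ for expectation with respect to $\theta_{\ep_k}^\NN\times\mu_k$, and assume
\begin{equation}\label{UI}
\lim_{R\to\infty}\limsup_{k\to\infty}\EE_k(a_0-R)^+=0 .
\end{equation}
Then $\mu\ll m$ and $d\mu_k/dm\to d\mu/dm$ in $L^1(m)$.
\end{proposition}

\begin{proof}
Fix $0<\eta<1/2$. By Kingman's theorem, $\frac1N\log\|(Df^N)^{-1}\|$ converges in $L^1(\mu)$ to a function $\chi<0$. For small $c>0$,
\[
\int(\chi+5c)^+d\mu\le5c\,\mu\{\chi>-5c\}<\eta c .
\]
Hence there is $N$ such that, with $\lambda=cN$,
\[
\int\big(\log\|(Df^N)^{-1}\|+5\lambda\big)^+d\mu<\eta\lambda .
\]
Group the random maps in blocks $g_j=f_{t_{(j+1)N}}\circ\dots\circ f_{t_{jN+1}}$, and put
\[
b_j=\big(\log\|Dg_j(x_{jN})^{-1}\|+5\lambda\big)^+ .
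\]
The truncation $\min\{b_0,NR+5\lambda\}$ is continuous in $(t_1,\dots,t_N,x_0)$. It differs from $b_0$ by at most $\sum_{i<N}(a_i-R)^+$. So \eqref{UI} and stationarity give $\EE_kb_0<\eta\lambda$ for large $k$. Fix such a $k$.

Apply Section 2 to the $g_j$, with this $\lambda$ and $L=0$. A time which is not heavy for $(b_j)$ and $s=\lambda$ is good. By Lemma~\ref{max}, each time $n$ is therefore good with probability at least $1-\eta$.

Replace the initial law $\mu_k$ by a continuous positive probability density $\rho_0$ with $\|\rho_0-d\mu_k/dm\|_1\le\eta$. The law $\nu_n$ of $g^n(x_0)$ is then within $\eta$ of $\mu_k$ in total variation norm, and $\int\rho_n\,dm\ge1-2\eta$. For $n$ as in Proposition~\ref{dens}, put
\[
w(y')=(1-\eta)\sup_{y}\big(1-C_1d(y,y')\big)^+\rho_n(y).
\]
Then $(1-\eta)\rho_n\le w\le\rho_n'$. Thus $w\,m\le\nu_n$ and $\int w\,dm\ge1-3\eta$, whence
\[
\|w-d\mu_k/dm\|_1\le4\eta .
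\]
The function $w$ is bounded by $C_2$ and is $C_1C_2$-Lipschitz. These constants depend on $\eta$ but not on $k$. So, for every $\eta$, all but finitely many of the densities $d\mu_k/dm$ lie within $4\eta$ of a compact subset of $L^1(m)$. The sequence is therefore relatively compact in $L^1(m)$, and each of its limits is a density of $\mu$.
\end{proof}

\section{Stochastic stability}

\subsection{Conditions 1 to 4}

Here we prove Theorem~\ref{D}. This contains the first part of Theorem~\ref{A}, because \eqref{SA} is automatic for local diffeomorphisms.

Stationary measures are absolutely continuous, so Birkhoff's theorem turns \eqref{SA} into \eqref{UI} for all sequences $\mu_k\in\cS_{\ep_k}$ with $\ep_k\to0$. By lower semicontinuity, $\phi$ is then integrable for every zero-noise limit. Likewise, the inequality in condition 4 is equivalent to
\begin{equation}\label{four}
\mu(\Gamma_N(c))\le\eta\quad\text{for all }\mu\in\cS_\ep .
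\end{equation}
One direction is Birkhoff's theorem. The other holds because $\Gamma_N(c)$ is closed and empirical measures accumulate on $\cS_\ep$.

$1\Rightarrow4$. Take $0<c<c_0$. For each SRB measure $\nu$, the limit of $S_N\phi/N$ is at most $-c_0$ almost everywhere, so $\nu(\Gamma_N(c))\to0$. Choose $N$ with $\nu(\Gamma_N(c))\le\eta/2$ for all $\nu\in\cA$. Since $\Gamma_N(c)$ is closed, stability gives \eqref{four} for small $\ep$.

$4\Rightarrow3$. Let $\mu$ be a zero-noise limit, $\bar\phi$ the Birkhoff average of $\phi$, and $E=\{\bar\phi>-c\}$. By \eqref{four}, the open set $\{S_N\phi>-cN\}$ has $\mu$-measure at most $\eta$. Since $E$ is invariant, for every $R>0$ we have
\[
\int_E(\bar\phi+c)\,d\mu=\int_E\Big(\frac{S_N\phi}N+c\Big)d\mu\le(R+c)\eta+\int(\phi-R)^+d\mu .
\]
Letting $\eta\to0$ and then $R\to\infty$ gives $\mu(E)=0$. As $\log\|(Df^n)^{-1}\|\le S_n\phi$, the measure $\mu$ is expanding.

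$3\Rightarrow2$. By Proposition~\ref{compact}, every sequence $\mu_k\in\cS_{\ep_k}$ with $\ep_k\to0$ has a subsequence whose densities converge in $L^1$ to the density of an element of $\cA$.

$2\Rightarrow1$ is clear. \qed

\subsection{The tail condition}

Now $f$ is a local diffeomorphism. We apply Section 2 to the maps $f_t$, taking $L$ so large that $|a_j|\le L$ for all small $\ep$. The good times are then the $e^{-4\lambda}$-hyperbolic times. Since
\[
\sum_{i\ge k}\PP_\ep(h_\ep>i)=\int(h_\ep-k)^+d\PP_\ep ,
\]
condition 5 is equivalent to
\begin{equation}\label{five}
\lim_{k\to\infty}\limsup_{\ep\to0}\sum_{i\ge k}\PP_\ep(h_\ep>i)=0 .
\end{equation}

\begin{proof}[Proof that $5\Rightarrow4$]
Write $\alpha=e^{-4\lambda}$. Given $\eta$, choose $k$ with $C_2\sum_{i\ge k}\PP_\ep(h_\ep>i)\le\eta$ for small $\ep$. Let $\mu\in\cS_\ep$, and start the process from a continuous positive density within $\eta$ of $d\mu/dm$ in $L^1$.

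Let $j\le n$ be the last good time, counting $0$ as good. The orbit restarted at time $j$ has $h_\ep>n-j$, because good times concatenate. By the Markov property and Proposition~\ref{dens}, the probability that $j\le n-k$ is at most $\eta+o(1)$ as $n\to\infty$. The term $o(1)$ accounts for the finitely many $j$ to which the proposition does not apply.

If instead $j>n-k$, and $N\le n$ is large compared with $k$, then
\[
\sum_{i=n-N}^{n-1}a_i\le-4\lambda(N-k)+kL\le-3\lambda N .
\]
For $\ep$ small, depending on $N$, this implies $x_{n-N}\notin\Gamma_N(2\lambda)$. Hence $\mu(\Gamma_N(2\lambda))\le2\eta$, which is \eqref{four} with $2\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof that $1\Rightarrow5$ for exact maps]
Put $\lambda=c_0/8$ and $\alpha=e^{-2\lambda}$, and start the process from $m$. Let $G_j$ and $G_j'$ be the events that $j$ is good and weakly good.

Stationary measures converge to $\mu_f$ as $\ep\to0$, and $\int\phi\,d\mu_f\le-8\lambda$. So for small $\ep$ the averages of $\EE a_j$ are eventually below $-6\lambda$. Lemma~\ref{max}, with $b_j=a_j+L$ and $s=L-4\lambda$, gives
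\begin{equation}\label{freq}
\liminf_{n\to\infty}\frac1n\sum_{j\le n}\PP_\ep(G_j)\ge\frac{2\lambda}L .
\end{equation}

Cover $M$ by finitely many balls of radius $1/(4C_1)$. By Proposition~\ref{dens}, for large $j$ the density $\rho_j'$ is at least a fixed multiple of $\PP_\ep(G_j)$ on one of them. By exactness, there is $n_1$ such that $f^{n_1}$ maps a compact subset of each ball onto $M$. For small $\ep$, all random compositions of length $n_1$ therefore map each ball onto $M$. So there is $c_1>0$, independent of $\ep$, such that for large $j$ the law of $x_{j+n_1}$ restricted to $G_j'$ dominates $c_1\PP_\ep(G_j)\,m$.

For $n\ge j+n_1$, let $A_{j,n}$ be the event that $G_j'$ holds and that the orbit restarted at time $j+n_1$ has $h_\ep>n-j-n_1$. For large $j$,
\begin{equation}\label{lower}
\PP_\ep(A_{j,n})\ge c_1\PP_\ep(G_j)\,\PP_\ep(h_\ep>n-j-n_1).
\end{equation}
On $A_{j,n}$ we have
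\begin{equation}\label{nohyp}
\sum_{l=j+n_1}^{i-1}a_l>-2\lambda(i-j-n_1)\qquad(j+n_1<i\le n),
\end{equation}
since the first $i$ violating this would give a hyperbolic time. In particular no $i\in(j+n_1,n]$ is weakly good. Thus, for fixed $n$, at most $n_1+1$ of the events $A_{j,n}$ occur together.

Given $N$, put
\[
b_l=\Big(3\lambda+\frac1N\sum_{i=l}^{l+N-1}a_i\Big)^+,\qquad k=\lceil4NL/\lambda\rceil .
\]
If $A_{j,n}$ occurs and $i=n-j-n_1\ge k$, then \eqref{nohyp} gives
\[
\sum_{l=n-i}^{n-1}b_l>\lambda i-2NL\ge\lambda i/2 .
\]
So $n$ is heavy for $(b_l)$ and $s=\lambda/2$. Sum \eqref{lower} over these $j$, average over $n$, and use \eqref{freq} and Lemma~\ref{max}:
\[
\frac{2\lambda c_1}{L}\sum_{i\ge k}\PP_\ep(h_\ep>i)\le\frac{2(n_1+1)}\lambda\,\limsup_{n\to\infty}\frac1n\sum_{l<n}\EE b_l .
\]
As $\ep\to0$, the last upper limit tends to $\int(3\lambda+S_N\phi/N)^+d\mu_f$. This integral tends to $0$ as $N\to\infty$, which proves \eqref{five} and completes Theorem~\ref{A}.
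\end{proof}

\section{Counterexamples}

Near an attracting heteroclinic cycle, deterministic passage times grow geometrically, as in Bowen's example \cite{Ta}. Noise of size $\ep$ keeps them of order $\log(1/\ep)$; see \cite{SH,Ba}. We add a coordinate that is weakly expanded at one saddle and strongly contracted at the other. It expels the deterministic orbits, whose passages keep lengthening, and retains the random ones. We then embed this model in a skew product, which we analyse by means of admissible curves, as in \cite{V}. We take $d=4$ until the end of the proof of Theorem~\ref{B}.

\subsection{A heteroclinic network}

For $y=(y',y'')\in\RR^2$, let
\[
H_1=|y|^2-1-2y',\qquad H_2=|y|^2-1+2y',\qquad H=H_1H_2 .
\]
The circles $\Sigma_i=\{H_i=0\}$ cross at $p_\pm=(0,\pm1)$. These are the only critical points of $H$ in $\{|H|\le1/2\}$, and this set lies in $\{|y|<3\}$. The set $\{|H_1|,|H_2|\le1/2\}$ has two components $V_\pm\ni p_\pm$, on which $(H_1,H_2)$ are coordinates. Let $Q_\pm\subset V_\pm$ be given by $|H_1|,|H_2|\le1/10$. The Hamiltonian vector field $Z$ of $H$, suitably oriented, satisfies $ZH_1=8y''H_1$ and $ZH_2=-8y''H_2$.

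Fix $K\ge24$, to be specified below. By a partition of unity, glue the linear fields
\begin{align*}
\dot H_1&=H_1,& \dot H_2&=-(K+1)H_2&&\text{on }V_+,\\
\dot H_2&=H_2,& \dot H_1&=-(K+1)H_1&&\text{on }V_-
\end{align*}
to the field $Z-KH\nabla H/|\nabla H|^2$ on the rest of $\{|H|\le1/2\}$. Extend the result to a smooth field $Y$ on $\RR^2$, equal to $(\log4)y$ for $|y|\ge4$, and denote its flow by $Y^t$.

We have $YH=-KH$ on $\{|H|\le1/2\}$. On $\{H=0\}$, the field $Y$ is a positive multiple of $Z$. Thus $\Sigma_2\setminus\{p_+\}$ flows to $p_-$, and $\Sigma_1\setminus\{p_-\}$ flows to $p_+$.

Consider sequences with $|y_{n+1}-Y^1(y_n)|\le\ep$. A \emph{passage} is a maximal interval of times spent in $Q_+$, or in $Q_-$. For $\ep>0$ write $\ell=\log(1/\ep)$.

\begin{lemma}\label{planar}
There are $b\in(0,1/100)$ and $C$ such that, for small $\ep\ge0$, every such sequence starting in $D=\{|H|\le b\}$ has the following properties.
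\begin{enumerate}
\item It stays in $D$, and $|H(y_n)|\le e^{-Kn}+C\ep$.
\item Passages through $Q_+$ and $Q_-$ alternate. At most $C$ steps precede the first one or separate consecutive ones.
\item A passage beginning at time $n\ge1$ lasts at least $-\log(e^{-Kn}+\ep)-C$ steps. If $\ep=0$, a passage beginning at time $n\ge0$ lasts at most $Kn-\log|H(y_0)|$ steps.
\item Let the errors be the $y$-components of independent vectors with law $\mathrm U_\ep$. There is $B\ge1$, independent of $K$, such that for each $n$ the probability that $y_j\in Q_+$ for all $j\in[n,n+B\ell]$ is at most $\ep^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $|H(y_{n+1})|\le e^{-K}|H(y_n)|+C\ep$.

A point of $D$ with $|H_1|>1/10$ is $O(b)$-close to the compact set $\Sigma_2\cap\{|H_1|\ge1/10\}$. The iterates of this set under $Y^1$ avoid $Q_+$ and enter the interior of $Q_-$ in bounded time. For small $b$ and $\ep$, the same holds for our sequences starting at such a point. The symmetric statement holds for points with $|H_2|>1/10$. A sequence can leave $Q_+$ only through $|H_1|>1/10$, and $Q_-$ only through $|H_2|>1/10$. This proves item 2.

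Let $u=H_1$ on $V_+$ and $u=H_2$ on $V_-$. When $y_j\in Q_\pm$,
\begin{equation}\label{u}
|u(y_{j+1})-e\,u(y_j)|\le4\ep .
\end{equation}
If a passage through $Q_-$ begins at time $n\ge1$, then $|H_1(y_{n-1})|>1/10$. Hence $|H_2(y_{n-1})|\le10|H(y_{n-1})|$, and since $\Sigma_2$ is invariant, $|u(y_n)|\le C(e^{-Kn}+\ep)$. The same holds for $Q_+$. With \eqref{u}, this gives the lower bound in item 3. The upper bound follows from $|u|\ge10|H|$ on $Q_\pm$.

For item 4, note that $|\nabla H_1|>2.4$ on $V_+$. So, given the past and $y_j\in Q_+$, the inequality $|u(y_{j+1})|\ge e|u(y_j)|+\ep$ holds with probability at least some $p>0$ that does not depend on $K$ or $\ep$. Eight such steps in a row give $|u|\ge8\ep$. From then on, by \eqref{u}, $|u|$ at least doubles at each step, and the passage ends within $2\ell$ steps. Thus the probability of staying more than $2\ell+8i$ steps is at most $(1-p^8)^i$.
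\end{proof}

From now on $K=24B$.

\subsection{The local model}

Choose a smooth function $\omega:\RR^2\to[-1,\log4]$ with
\begin{gather*}
\omega=2/K\text{ on }V_+,\qquad\omega=-1\text{ on }V_-,\\
\omega\le2/K\text{ on }\{|H|\le1/4\},\qquad \omega=\log4\text{ on }\{|H|\ge1/2\}.
\end{gather*}
For $i=1,2$, let $\chi_i:\RR\to[0,1]$ be smooth, equal to $1$ for $|z|\le i$ and to $0$ for $|z|\ge i+1$. Let $g$ be the time-one map of the following system on $\RR^2\times\RR$:
\[
\dot y=\chi_2(z)Y(y)+(1-\chi_2(z))(\log4)y,\qquad
\dot z=\big[\chi_1(z)\omega(y)+(1-\chi_1(z))\log4\big]z .
\]
It is a diffeomorphism of $\RR^3$, and $g(v)=4v$ outside the box $\cB=\{|y|<4,\ |z|<3\}$. Let $\tau(v)$ be the least $n\ge0$ with $g^n(v)\notin\cB$.

\begin{lemma}\label{escape}
There are $\gamma\in(0,1)$ and $C$ such that $\tau(y,z)\ge k\ge1$ implies
\[
\min\{|z|,|H_1(y)|,|H_2(y)|\}\le Ce^{-\gamma k}.
\]
\end{lemma}

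\begin{proof}
Put $E=1+\log^+(1/|z|)+\log^+(1/|H(y)|)$. It suffices to show that $\tau=O(E)$. Once $|z(t)|\ge2$, the orbit leaves $\cB$ within a unit of time. Until then, $y(t)=Y^t(y)$ and $|z(t)|\ge|z|\exp\int_0^t\omega(Y^sy)\,ds$. So we need a time $t=O(E)$ at which this integral exceeds $\log(2/|z|)$.

While $|H|>1/2$ the integrand is $\log4$. We may therefore assume that $Y^t(y)$ enters $\{|H|\le1/2\}$ in time $O(E)$. It then enters $D$ in bounded time. Restart the clock at that moment. So far the integral is bounded below by a constant, and now $-\log|H|=O(E)$.

Let $C'$ be a large constant. By items 2 and 3 of Lemma~\ref{planar}, some passage through $Q_+$ begins at a time $n\ge C'E$ and ends by time $O(E)$. It lasts at least $Kn-C$ steps. At its end, the integral is at least
\[
-n+\frac2K(Kn-C)-C\ge C'E-2C ,
\]
which suffices if $C'$ is large.
\end{proof}

\begin{lemma}\label{trap}
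Let $v_{n+1}=g(v_n)+t_{n+1}$, where the $t_n$ are the $(y,z)$-components of independent vectors with law $\mathrm U_\ep$. If $\ep$ is small and $v_0\in D\times[-\ep,\ep]$, then with probability at least $1/2$ we have $v_n\in\cB$ for all $n\le\ep^{-2}$.
\end{lemma}

\begin{proof}
Put $A(y)=\exp\int_0^1\omega(Y^sy)\,ds$. On $D\times[-\frac12,\frac12]$ we have $g(y,z)=(Y^1(y),A(y)z)$. So it suffices to show that the process $(y_n,z_n)$ defined by this formula and the same noise keeps $|z_n|\le1/2$.

By item 4 of Lemma~\ref{planar}, with probability at least $1/2$ no passage through $Q_+$ beginning by time $\ep^{-2}$ lasts more than $B\ell+1$ steps. Assume this. The numbers $w_i=\log A(y_i)+1/K$ are at most $3/K$, and they are at most $-1/2$ when $y_i\in Q_-$. A passage through $Q_-$ beginning after time $\ell/K$ lasts at least $\ell-C$ steps. The gap before the next such passage has at most $B\ell+C$ steps. Together, the passage and any initial part of that gap contribute at most
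\[
-\tfrac12(\ell-C)+\tfrac3K(B\ell+C)<0
\]
to the sum of the $w_i$. In an arbitrary interval $[j,n)$ with $n\le\ep^{-2}$, the only other positive contributions come from the times before $\ell/K$ and from one gap. Hence
\[
\sum_{i=j}^{n-1}w_i\le\frac3K\Big(\frac\ell K+B\ell+C\Big)\le\frac\ell2 .
\]
It follows that
\[
|z_n|\le\ep\sum_{j=0}^n\prod_{i=j}^{n-1}A(y_i)\le\ep^{1/2}\sum_{k\ge0}e^{-k/K}\le\frac12 .\qedhere
\]
\end{proof}

\subsection{Non-uniform expansion}

For $v\in\TT^3$, let $|v|$ be its distance to $0$. Take a smooth $\beta:\TT^3\to[0,1]$ that vanishes for $|v|\le1/40$ and equals $1$ for $|v|\ge1/20$. Take $\kappa>0$ with $3\kappa\le1/40$ and $3\kappa\sup|\nabla\beta|\le1$, and put
\[
\psi(x)=\kappa(\cos4\pi x-1,\ \sin4\pi x,\ \sin4\pi x),\qquad\text{so that }|\psi|\le3\kappa .
\]
We now choose, in this order, $r>0$ small, $\delta\in(0,r)$ small, and an integer $q$ large. In this subsection the constants $C$ do not depend on these three choices.

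Let $U=r\cB\subset\TT^3$. Put $G(v)=rg(v/r)$ on $U$ and $G(v)=4v$ elsewhere. Our map of $\TT\times\TT^3$ is
\[
f(x,v)=\big(qx,\ G(v)+\beta(v)\psi(x)\big).
\]
For $v\notin U$, the derivative along the fibre differs from $4I$ by at most $1$ in norm. Hence $f$ is a local diffeomorphism and, for $q$ large,
\begin{equation}\label{norms}
\phi\le-\log2\ \text{ for }v\notin U,\qquad\phi\le C\ \text{ for }v\in U .
\end{equation}
Write $(x_j,v_j)$ for the orbit of $(x_0,v_0)$. Directly from the definitions,
\begin{equation}\label{out}
v_0\notin U\ \text{ and }\ |v_0|\le1/10\quad\Longrightarrow\quad v_1\notin U\ \text{ and }\ |v_1|\ge3|v_0| .
\end{equation}

An \emph{admissible curve} is the graph of a map $X:I\to\TT^3$, where $I\subset\RR$ is an interval of length one and $|X'|,|X''|\le\delta$. For $q$ large, the chain rule shows that $f$, and so every $f+t$, maps an admissible curve onto a union of $q$ admissible curves.

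\begin{lemma}\label{sub}
Suppose that $\beta=1$ along an admissible curve $X$, and let $\xi=4X+\psi$. For $s>0$, the set of $x\in I$ such that $\xi(x)=r(y,z)$, with $(y,z)\in2\cB$ and $\min\{|z|,|H_1(y)|,|H_2(y)|\}\le s$, has length at most $C\sqrt{rs}$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ meets $2U$, and lift it to $\RR^3$ near $0$. Up to an error $O(\delta)$ in the $C^2$ norm, it equals $(c_y,c_z)+\kappa(\cos4\pi x,\sin4\pi x,\sin4\pi x)$, where $c_y,c_z$ are constants and $|c_y|=\kappa+O(r)$. Along $\xi$, the functions $rz$, $r^2H_1$ and $r^2H_2$ equal $\xi_z$ and $|\xi_y\mp(r,0)|^2-2r^2$. Each of them is $O(\delta)$-close in $C^2$ to a constant plus a sinusoid of period $1/2$ and amplitude at least $\kappa^2$. So $I$ splits into boundedly many intervals, on each of which the first or the second derivative is bounded away from zero. The estimate follows.
\end{proof}

\begin{proposition}\label{NUE}
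For $r$ small, $f$ satisfies item 1 of Theorem~\ref{B}.
\end{proposition}

\begin{proof}
Fix $v_0$ and let $x_0$ be uniform in $[0,1)$. Let $\cP_j$ be the partition into intervals of length $q^{-j}$. The map $f^j$ sends each atom of $\cP_j$ onto an admissible curve. An \emph{excursion} begins at time $j\ge1$ if $v_{j-1}\notin U$ and $v_j\in U$; its length is $\tau(v_j/r)$. Let $E_{j,k}$ be the union of the atoms of $\cP_{j+k}$ containing a point with an excursion of length at least $k$ that begins at time $j$.

If an atom of $\cP_{j-1}$ meets $E_{j,k}$, then $\beta=1$ along its curve at time $j-1$, by \eqref{out}. On an atom of $\cP_{j+k}$, the point $v_j/r$ varies by at most $q^{-k}$. Lemmas~\ref{escape} and~\ref{sub} therefore give
\[
\operatorname{Prob}(E_{j,k}\mid\cP_{j-1})\le\pi_k:=C\sqrt r\,e^{-\gamma k/2}.
\]
In particular, these excursions are almost surely finite. Successive excursions, with starting times $j_i$ and lengths $k_i$, satisfy $j_{i+1}-1\ge j_i+k_i$. For such a sequence, successive conditioning bounds the probability of $\bigcap_iE_{j_i,k_i}$ by $\prod_i\pi_{k_i}$. Let $W_n$ be the total length of the excursions beginning in $[1,n]$. Summing over all sequences,
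\[
\EE\,e^{\gamma W_n/4}\le\Big(1+\sum_{k\ge1}\pi_ke^{\gamma k/4}\Big)^n\le(1+C\sqrt r)^n .
\]
If $v_0\in U$, there is also an initial stay of length $\tau(v_0/r)$. By Lemma~\ref{escape}, $e^{\gamma\tau/4}$ is integrable on $\cB$. Consequently, for $\sigma>0$,
\[
m\big\{\#\{j<n:v_j\in U\}\ge\sigma n\big\}\le Ce^{-\gamma\sigma n/4}(1+C\sqrt r)^n .
\]
By \eqref{norms}, we can choose $\sigma$, independently of $r$, so that $S_n\phi<-n/2$ outside this set. For $r$ small, the right side decays exponentially.
\end{proof}

\begin{proposition}
The map $f$ is exact.
\end{proposition}

\begin{proof}
Call an admissible curve \emph{far} if it has a point with $|v|\ge\kappa/2$. The image of a far curve contains a far curve. Indeed, if that point has $|v|\le1/10$, this follows from \eqref{out}. Otherwise $\beta=1$ along the curve, and $4X+\psi$ has diameter greater than $\kappa$.

Let $W$ be a nonempty open set. Excursions are almost surely finite, so by \eqref{out} almost every orbit visits $\{|v|>1/10\}$ infinitely often. Hence some iterate of $W$ contains a far curve, together with its endpoints. Taking nested subintervals, we find a point in that iterate whose forward orbit stays in $\{|v|\ge\kappa/3\}$. On the $\kappa/6$-neighbourhood of this orbit, $\|Df^{-1}\|\le1/2$. So a later iterate of $W$ contains a ball of radius $\kappa/6$ centred on the orbit. As $q$ is large, the next iterate contains a ball of radius $\kappa/12$ in the fibre $\{0\}\times\TT^3$.

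On this invariant fibre $f$ acts as $G$, because $\psi(0)=0$. The lift $\tilde G$ is a diffeomorphism of $\RR^3$ with $|\tilde G^{-1}(v)-v/4|\le10r$. Thus $\tilde G(B(v,s))\supset B(4v,2s)$ for $s\ge20r$, and some iterate of $W$ contains the whole fibre. Being open, that iterate contains $J\times\TT^3$ for some interval $J$. Since $f$ maps fibres onto fibres, a further iterate is all of $\TT^4$.
\end{proof}

\subsection{Random perturbations}

\begin{proof}[Proof of Theorem~\ref{B}]
It remains to prove item 2. By Lemma~\ref{exact}, there is a unique stationary measure $\mu_\ep$. Put
\[
v_*=(\tfrac14,\tfrac r4,0),\qquad\cO=\TT\times B(v_*,\delta),\qquad S=rD\times[-\ep,\ep]\subset U .
\]
Note that $4v_*=r(p_+,0)$ in $\TT^3$.

Let $\ep\le\delta$, let $X$ be an admissible curve meeting $\cO$, and let $t=(t_x,t_v)$ satisfy $|t|\le\ep$. The curve lies outside $\TT\times U$. The fibre component $\xi=4X+\psi+t_v$ of its image is within $9\delta$ of $r(p_+,0)+\psi$. The interval $I$ contains a point $x_*\in\frac12\ZZ$ at distance at least $1/4$ from its ends, and $\psi(x_*)=0$. The function $\xi_z$ is $1$-Lipschitz and vanishes at a point $\bar x$ with $|\bar x-x_*|=O(\delta)$. For $|x-\bar x|\le\ep$ we thus have $|\xi_z(x)|\le\ep$ and $|\xi_y(x)-rp_+|=O(\delta)$. Since $\delta$ is small compared with $r$, this gives $\xi(x)\in S$.

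Start the random process from $m$. Given $v_0$ and the noise, the law of $(x_j,v_j)$ is an average of uniform measures on admissible curves. Hence
\[
\PP_\ep(v_j\notin U,\ v_{j+1}\in S)\ge\ep\,\PP_\ep\big((x_j,v_j)\in\cO\big).
\]
While $v_j\in U$, the rescaled point $v_j/r$ follows the process of Lemma~\ref{trap}, with noise level $\ep/r$. So after such an entry, with probability at least $1/2$, the orbit remains in $U$ for the next $T=\lfloor r^2\ep^{-2}\rfloor$ steps. At any time $n$, at most one excursion is in progress. Therefore
\[
\frac\ep2\sum_{j=n-T}^{n-1}\PP_\ep\big((x_j,v_j)\in\cO\big)\le1 .
\]
Averaging over $n$, and using that $\cO$ is open, we get
\begin{equation}\label{small}
\mu_\ep(\cO)\le\frac2{\ep T}=O(\ep).
\end{equation}
Every zero-noise limit thus vanishes on $\cO$. Being invariant, it is supported on the compact set of points whose orbits never enter $\cO$. This set is forward invariant and misses $\cO$, so it has zero volume by Lemma~\ref{exact}.

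For $d>4$, take the product of $f$ with multiplication by $q$ on $\TT^{d-4}$. The product is exact and has the same function $\phi$. The projection of $\mathrm U_\ep$ to the first four coordinates is a rescaling of a fixed rotation-invariant law with positive density in the unit ball. Using this law only changes the constant $p$ in Lemma~\ref{planar}, and with it $K$. So \eqref{small} holds for $\cO\times\TT^{d-4}$, and the conclusion follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix a metric $d_*$ for the weak$^*$ topology. By Theorem~\ref{B}, we can choose $\eta>0$ such that $d_*(\mu_\ep,\mu_f)>\eta$ for all small $\ep$. Reducing $\eta$, we may also assume that
\begin{equation}\label{near}
d_*(\mu,\mu_f)\le\eta\quad\Longrightarrow\quad\int\phi\,d\mu\le-c_0/2 .
\end{equation}
Fix a small $\ep$. For $(s,\ep')\in(0,1]\times(0,\ep]$, the noise $s\,\mathrm U_\ep+(1-s)\mathrm U_{\ep'}$ has a unique stationary measure $\mu_{s,\ep'}$, by Lemma~\ref{exact}. By uniqueness, it depends continuously on $(s,\ep')$. Also $\mu_{1,\ep'}=\mu_\ep$.

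As $\ep'\to0$ with $s$ fixed, every accumulation point $\mu$ of $\mu_{s,\ep'}$ satisfies $\mu=s\nu+(1-s)f_*\mu$. Here $\nu=\mathrm U_\ep*f_*\mu$ has density bounded by a constant $C_\ep$. Thus $\mu=\sum_{n\ge0}s(1-s)^nf^n_*\nu$. For every continuous function $\varphi$,
\[
\Big|\int\varphi\,d\mu-\int\varphi\,d\mu_f\Big|\le C_\ep\int\Big|\sum_{n\ge0}s(1-s)^n\varphi\circ f^n-\int\varphi\,d\mu_f\Big|\,dm .
\]
The basin of $\mu_f$ has full volume, and Ces\`aro convergence implies Abel convergence. So the right side tends to $0$ as $s\to0$. Hence $d_*(\mu_{s,\ep'},\mu_f)<\eta$ for suitable $s$ and $\ep'$. By the intermediate value theorem, there are $s(\ep)$ and $\ep'(\ep)$ with
\[
d_*(\mu_{s,\ep'},\mu_f)=\eta .
\]
For this noise, almost every random orbit is equidistributed with respect to $\mu_{s,\ep'}$, again by uniqueness. By \eqref{near}, $f$ is non-uniformly expanding for random orbits, with constant $c_0/2$. Every zero-noise limit, however, lies at distance $\eta$ from the only SRB measure.
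\end{proof}

\end{document}
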